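# Combinatorial Frank–Jordán Covering and Directed Connectivity Augmentation in Strongly Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The min-max theorem of Frank and Jordán determines the fewest arcs needed to cover a crossing supermodular function on pairs of sets. It is the main tool for several directed connectivity augmentation problems. The algorithm of Frank and Jordán relies on the ellipsoid method, and the later combinatorial algorithm of Végh and Benczúr is only pseudo-polynomial.

We give a combinatorial strongly polynomial algorithm that computes both optima in this theorem. Its only arithmetic operations are additions, subtractions and comparisons. The algorithm passes through directed hypergraphs, although its output is an ordinary digraph. This keeps its dual witnesses tight and lets us use the acceleration method that Bérczi, Chandrasekaran, Király and Kulkarni developed for undirected hypergraph augmentation. As applications, we obtain the first combinatorial strongly polynomial algorithms for (i) $S$–$T$ edge-connectivity augmentation, (ii) directed connectivity augmentation with arc and vertex capacities, and (iii) the degree-specified versions of both.

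## 1 Introduction

An instance of $S$–$T$ edge-connectivity augmentation consists of a capacitated digraph, two vertex sets $S$ and $T$, and a target $r$. It asks for the fewest new arcs from $S$ to $T$ that make the connectivity from each vertex of $S$ to each vertex of $T$ at least $r$. When $S$ and $T$ are the whole vertex set, Frank [8] solved the problem in strongly polynomial time by splitting off. In 1995, Frank and Jordán [9] characterized the general optimum through a min-max theorem on pairs of sets, and computed it with the ellipsoid method.

Végh and Benczúr [17] found a combinatorial algorithm in 2008. It saves one arc per iteration, so its run-time depends on the magnitude of the requirements (see [3]). A combinatorial strongly polynomial algorithm has remained open, both for the min-max theorem and for $S$–$T$ augmentation [7]. In this work, we give such an algorithm.

**Notation.** We describe new arcs by their multiplicities $x:S\times T\to\mathbb Z_{\ge0}$. The *size* of $x$ is $\sum_{s,t}x(s,t)$. Adding $x$ to a digraph raises the capacity from $s$ to $t$ by $x(s,t)$. An algorithm is *fully combinatorial* if it handles the numerical data only through additions, subtractions and comparisons.

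> **$S$–$T$ Edge-Connectivity Augmentation (ST-Aug).**
>
> *Given:* A digraph on $V$ with integral arc capacities $c\ge0$, non-empty sets $S,T\subseteq V$ (not necessarily disjoint), and an integer $r$.
>
> *Goal:* Find $x:S\times T\to\mathbb Z_{\ge0}$ of minimum size such that, after adding $x$, there is an $(s,t)$-flow of value $r$ for all distinct $s\in S$ and $t\in T$.

The *degree-specified* version also prescribes $\sum_t x(s,t)$ for every $s$ and $\sum_s x(s,t)$ for every $t$. It asks for a feasible $x$ with these degrees, if one exists.

**Theorem 1.1.** *ST-Aug and its degree-specified version have fully combinatorial strongly polynomial algorithms.*

Our second problem is the capacitated form of directed vertex-connectivity augmentation.

> **Capacitated Vertex-Connectivity Augmentation (Vertex-Aug).**
>
> *Given:* A digraph on $V$ with integral arc capacities $c\ge0$ and vertex capacities $g\ge0$, and an integer $r$.
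>
> *Goal:* Find $x:V\times V\to\mathbb Z_{\ge0}$ of minimum size such that, after adding $x$, for all distinct $s,t\in V$ there is an $(s,t)$-flow of value $r$ obeying the capacities of the arcs and of the vertices other than $s$ and $t$.

**Theorem 1.2.** *Vertex-Aug and its degree-specified version have fully combinatorial strongly polynomial algorithms.*

### 1.1 Supermodular cover problems on pairs of sets

Both theorems follow from a result on an abstract cover problem. Let $S$ and $T$ be non-empty finite sets and let $n:=|S|+|T|$.

**Definition 1.1.** A *pair* is $X=(X^-,X^+)$, with a non-empty *tail set* $X^-\subseteq S$ and a non-empty *head set* $X^+\subseteq T$.

1. We write $X\le Y$ if $X^-\subseteq Y^-$ and $X^+\supseteq Y^+$.
2. Pairs $X,Y$ are *dependent* if their tail sets intersect and their head sets intersect. Otherwise they are *independent*. A family is independent if its members are pairwise independent.
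3. For dependent $X,Y$, let $X\wedge Y:=(X^-\cap Y^-,X^+\cup Y^+)$ and $X\vee Y:=(X^-\cup Y^-,X^+\cap Y^+)$.
4. A function $p$ from pairs to $\mathbb Z\cup\{-\infty\}$ is *positively crossing supermodular* if
$$p(X)+p(Y)\le p(X\wedge Y)+p(X\vee Y)\tag{1}$$
for all dependent $X,Y$ with $p(X),p(Y)>0$.

A *hyperarc* $h=(s,B)$ has one tail $s\in S$ and a non-empty set $B\subseteq T$ of heads. It *covers* $X$ if $s\in X^-$ and $B\cap X^+\ne\emptyset$. A *hypergraph* $H$ is a set of hyperarcs with positive integral weights $w$. Let $d_H(X)$ be the total weight of the hyperarcs covering $X$. The *slack* of $X$ is $d_H(X)-p(X)$, and $H$ *covers* $p$ if no slack is negative. We regard $x:S\times T\to\mathbb Z_{\ge0}$ as a hypergraph with one head per hyperarc.

**Definition 1.2.** The *slack oracle* of $p$ receives a hypergraph $H$ and pairs $L\le R$. It returns the minimum slack over the interval $[L,R]:=\{X:L\le X\le R\}$.

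Evaluation queries alone cannot suffice in this generality, because the indicator function of one hidden pair is positively crossing supermodular. In our applications, a query to the slack oracle is one minimum cut computation.

> **Supermodular Cover of Pairs (Pair-Cover).**
>
> *Given:* A positively crossing supermodular function $p$, through its slack oracle.
>
> *Goal:* Find a cover $x:S\times T\to\mathbb Z_{\ge0}$ of $p$ of minimum size, and an independent family $\mathcal I$ maximizing $\sum_{X\in\mathcal I}p(X)$.

An arc covers at most one member of an independent family, so the maximum is at most the minimum. Frank and Jordán [9] proved that they are equal. Our analysis does not use their theorem.

### 1.2 Results

**Theorem 1.3.** *Pair-Cover can be solved by a deterministic, fully combinatorial, strongly polynomial algorithm. It makes $\mathrm{poly}(n)$ queries to the slack oracle, each on a hypergraph with $\mathrm{poly}(n)$ hyperarcs.*

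**Corollary 1.4.** *There are fully combinatorial strongly polynomial algorithms for the following tasks.*

1. *Given the slack oracle of a positively crossing supermodular $p$, find a cover $x$ with prescribed degrees or decide that none exists.*
2. *Given only an evaluation oracle for a finite-valued $p$ that satisfies (1) for all dependent pairs, solve Pair-Cover.*

| Problem | Earlier combinatorial algorithm | This work |
|---|---|---|
| Pair-Cover | Pseudo-polynomial, for crossing supermodular $p$ ([17], see [3, 4]) | Strongly polynomial (Thm 1.3) |
| ST-Aug | Pseudo-polynomial [17] | Strongly polynomial (Thm 1.1) |
| Vertex-Aug | Pseudo-polynomial (via [17]) | Strongly polynomial (Thm 1.2) |

*Table 1: Combinatorial algorithms for the problems of this paper.*

**Remark 1.1.** The degree of our polynomial is large: the analysis gives $O(n^{23})$ queries, and we have not tried to optimize it. For small requirements, the bounds of [17] remain better.

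### 1.3 Techniques

**Algorithm of [17].** Végh and Benczúr attach to each arc of a cover a largest tight pair, which witnesses that the arc is needed. They lower the witnesses until these become independent or some arc runs out of witnesses. In the second case, re-linking tails along a chain of arcs saves one arc. We borrow their use of largest and least tight pairs and their exchange of tails.

**Acceleration method of [2].** Bérczi, Chandrasekaran, Király and Kulkarni made pseudo-polynomial algorithms for undirected hypergraph augmentation strongly polynomial. Their method has three ingredients:

1. Perform each step with the largest feasible weight.
2. Correlate each choice of a hyperedge with the preceding choice, which limits the number of distinct hyperedges.
3. Charge each step to the constraint that stopped it, using a potential built from disjoint families of extreme sets, such as the maximal tight sets.

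Their analysis relies on tight sets remaining tight. This fails for the re-linking above. Suppose that an arc $(s,t)$ takes over the tail of an arc $(s',t')$. Until $(s',t')$ has been re-linked in turn, its witness is over-covered. With large weights, we may be unable to re-link all the displaced copies.

**Our algorithm.** We replace the two arcs by the single hyperarc $(s',\{t,t'\})$. It covers the witness only once, so the witness stays tight however long the displaced head waits. We call two heads of a hyperarc that share a witness a *fork*. Forks play the role of excess in a push-relabel algorithm, and moving a head sends a fork to an earlier witness. The witnesses are stored in a sequence of slots indexed cyclically by $T$. When the sequence is long enough and no fork remains, it contains an optimal independent family.

**Analysis.** All three ingredients now apply. Heads move with the largest feasible weight. The witnesses in a slot have disjoint tail sets and, once created, only rise or disappear, which gives the potential. Finally, the hypergraph could acquire exponentially many hyperarcs, as in [2]. We prevent this by sending a head to a previously chosen hyperarc whenever possible.

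### 1.4 Related work

Combinatorial polynomial algorithms are known for directed vertex-connectivity augmentation with a fixed target [10], for augmentation by one [12], and for $0$–$1$ valued functions [1]. The algorithm of [17] is polynomial whenever $p$ is polynomially bounded, which includes uncapacitated vertex-connectivity augmentation. Bérczi and Frank [3, 4] describe further applications of the Frank–Jordán theorem and discuss its algorithmic status.

There are general linear programming methods whose iteration counts do not depend on the right-hand side [5, 16]. They can be applied to fractional relaxations of our problems, but they do not yield combinatorial algorithms. Our rule of treating the highest forks first comes from the push-relabel method of Goldberg and Tarjan [14] and its submodular versions [11, 13].

## 2 Preliminaries

Fix a positively crossing supermodular $p$ and a hypergraph $H$ covering it. A pair $X$ is *tight* if $d_H(X)=p(X)>0$. Let $\rho(X):=|S\setminus X^-|+|X^+|$. Then $1\le\rho(X)\le n-1$, and $X<Y$ implies $\rho(X)>\rho(Y)$.

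**Lemma 2.1.** *Let $X,Y$ be dependent tight pairs.*

*(a) Each of $X\wedge Y$ and $X\vee Y$ is tight if some hyperarc of $H$ covers it.*

*(b) If $(s,B)\in H$ covers $X$ but not $X\vee Y$, then $s\in Y^-$ and $B\cap Y^+=\emptyset$.*

*Proof.* Let $\chi_h(Z)\in\{0,1\}$ indicate whether $h=(s,B)$ covers $Z$. Then
$$\chi_h(X)+\chi_h(Y)\ge\chi_h(X\wedge Y)+\chi_h(X\vee Y).\tag{2}$$
If $s$ lies in both tail sets, this is the submodularity of the indicator of meeting $B$. If $s$ lies only in $X^-$, say, it reads $\chi_h(X)\ge\chi_h(X\vee Y)$, which is clear. If $s$ lies in neither, all terms vanish.

By (1) and (2), the slacks of $X\wedge Y$ and $X\vee Y$ sum to at most zero. So both are zero, and (2) is an equality for every $h\in H$. This proves (a). In (b), the equality shows that the hyperarc covers $X\wedge Y$ but not $Y$. ∎

We say that $X$ *respects* $M$ if $X$ and $M$ are independent or $X\le M$.

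**Lemma 2.2.** *If dependent pairs $X,Y$ respect $M$, then so do $X\wedge Y$ and $X\vee Y$.*

*Proof.* If $X\wedge Y$ and $M$ are dependent, then $M$ is dependent with one of the two pairs, say $X$. Hence $X\wedge Y\le X\le M$.

If $X\vee Y$ and $M$ are dependent, then $M^+$ meets both head sets and $M^-$ meets, say, $X^-$. Hence $X\le M$. Now $Y^-$ meets $X^-\subseteq M^-$, so $Y\le M$ as well. Thus $X\vee Y\le M$. ∎

**Private pairs.** Let $h=(s,B)\in H$ and $t\in B$. A tight pair $X$ is *private* for $(h,t)$ if $s\in X^-$ and $B\cap X^+=\{t\}$. By Lemma 2.1(a), the private pairs for $(h,t)$ are closed under $\wedge$. So if there is one, there is a least one.

**Lemma 2.3.** *Let $Q$ be the least private pair for $(h,t)$, and let $M$ be a tight pair that $Q$ does not respect. Then $t\in M^+$. If also $s\in M^-$, then $|B\cap M^+|\ge2$.*

*Proof.* Suppose $t\notin M^+$. Then $h$ does not cover $Q\vee M$. By Lemma 2.1, $Q\wedge M$ is private, so $Q\le M$, a contradiction. The second claim holds because $Q\not\le M$ implies that $M$ is not private. ∎

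## 3 Sequences of Tight Pairs

This section introduces the dual object that our algorithm maintains and four operations that preserve it. It ends with an optimality criterion, Lemma 3.7.

### 3.1 Certificates

Let $b_1,b_2,\dots$ run cyclically through $T$ in a fixed order. Consider families $\mathcal W_1,\dots,\mathcal W_N$ of pairs. We call the indices *slots* and the pairs in these families *witnesses*. A pair may occur in several slots. Let $\mathcal C_k$ be the family of pairs that respect all witnesses in slots $1,\dots,k$. By Lemma 2.2, $\mathcal C_k$ is closed under $\wedge$ and $\vee$ of dependent pairs. We require:

- **(C1)** The pairs in $\mathcal W_k$ are tight, have $b_k$ in their head sets, and have pairwise disjoint tail sets.
- **(C2)** $\mathcal W_k\subseteq\mathcal C_{k-1}$ for every $k$.

Let $W_k(s)$ be the witness in slot $k$ whose tail set contains $s$, if there is one. Slot $k$ is *due* for an arc $(s,t)$ if

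- $b_k=t$, or
- some slot $i<k$ is due for $(s,t)$, the witness $W_i(s)$ exists, and $b_k\in W_i(s)^+$.

An arc $(s,t)$ is *present* if $t\in B$ for some $(s,B)\in H$. Let $A_k$ be the set of tails of present arcs for which slot $k$ is due. Slot $k$ is *complete* if $W_k(s)$ exists for all $s\in A_k$. The sequence is a *certificate* if it satisfies (C1), (C2) and

- **(C3)** Slots $1,\dots,N-1$ are complete.

Define $K_k(s):=W_i(s)^+$, where $i<k$ is largest such that $W_i(s)$ exists and $b_k\in W_i(s)^+$. If there is no such $i$, let $K_k(s):=\{b_k\}$.

**Lemma 3.1.** *Every certificate has the following properties.*

*(a) If $X\in\mathcal C_{k-1}$, $s\in X^-$ and $X^+$ meets $K_k(s)$, then $K_k(s)\subseteq X^+$.*

*(b) If $i<k$ and $W_i(s)^+$ meets $K_k(s)$, then $W_i(s)^+\subseteq K_k(s)$.*

*(c) If slot $k$ is due for $(s,t)$, then $t\in K_k(s)$. Hence $t\in W_k(s)^+$ if $W_k(s)$ exists.*

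*Proof.* (a) This is trivial if $K_k(s)=\{b_k\}$. Otherwise $X$ is dependent with the witness defining $K_k(s)$, so it lies below that witness.

(b) The hypothesis implies that $K_k(s)=W_l(s)^+$ for some $l<k$, chosen as in the definition. If $l<i$, then (C2) gives $b_k\in W_l(s)^+\subseteq W_i(s)^+$, contrary to the choice of $l$. So $l\ge i$, and (C2) gives the claim.

(c) Use induction on $k$. The case $b_k=t$ is clear. Otherwise, some earlier due slot $i$ has $t,b_k\in W_i(s)^+$, and (b) gives $t\in K_k(s)$. The last sentence follows from (a). ∎

**Lemma 3.2.** *A certificate has fewer than $4|S||T|$ distinct witnesses.*

*Proof.* Dependent witnesses are comparable. So for each $b\in T$, the tail sets of the witnesses $M$ with $b\in M^+$ form a laminar family. Likewise, for each $a\in S$, the head sets of the witnesses with $a\in M^-$ form a laminar family. These families have fewer than $4|S||T|$ sets in total.

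Insert the distinct witnesses in order of their first slot. We claim that each witness $M$ adds a new set to the family of $a$ or to the family of $b$, for any $a\in M^-$ and $b\in M^+$. Otherwise, there are earlier witnesses $(M^-,B)$ with $b\in B$ and $(A,M^+)$ with $a\in A$. By (C2), $B\subsetneq M^+$ and $A\supsetneq M^-$. These two witnesses are dependent and incomparable, a contradiction. ∎

### 3.2 Updating the certificate

Let $\mathcal L_k(s)$ consist of the tight pairs $X\in\mathcal C_{k-1}$ with $s\in X^-$ and $b_k\in X^+$. A hyperarc $(s,B)\in H$ *owns* $X$ *at slot* $k$ if
$$X\in\mathcal L_k(s)\quad\text{and}\quad\emptyset\ne B\cap X^+\subseteq K_k(s).$$

**Lemma 3.3.** *Suppose $h=(s,B)$ owns some pair at slot $k$. Then $\mathcal L_k(s)$ has a largest pair $U_k(s)$. Moreover, every tight $Y\in\mathcal C_{k-1}$ that does not respect $U_k(s)$ satisfies $s\in Y^-$ and $B\cap Y^+=\emptyset$.*

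*Proof.* The join of two members of $\mathcal L_k(s)$ lies in $\mathcal C_{k-1}$, and its head set contains $K_k(s)$ by Lemma 3.1(a). So $h$ covers it, and it is tight. Hence the largest pair $U:=U_k(s)$ exists. Since $U$ lies above a pair owned by $h$, we have $\emptyset\ne B\cap U^+\subseteq K_k(s)$.

Suppose that $h$ covers $U\vee Y$. Then this pair is tight and its head set meets $K_k(s)$. By Lemma 3.1(a), it belongs to $\mathcal L_k(s)$. This gives $Y\le U$, a contradiction. So $h$ does not cover $U\vee Y$, and Lemma 2.1(b) applies. ∎

The first two operations change only the witnesses.

- **Raise$(k,s)$** applies if a hyperarc with tail $s$ owns a pair at slot $k$, $U_k(s)\notin\mathcal W_k$, and either $W_k(s)$ exists or $k=N$. It removes from $\mathcal W_k$ every pair whose tail set meets $U_k(s)^-$, and inserts $U_k(s)$.
- **Drop$(k,M)$** applies if $M\in\mathcal W_k$ and $M^-\cap A_k=\emptyset$. It removes $M$ from $\mathcal W_k$.

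**Lemma 3.4.** *Raise and Drop produce certificates, keep complete slots complete, and enlarge no set $A_l$. Every pair removed by Raise$(k,s)$ lies strictly below $U_k(s)$.*

*Proof.* The claims for Drop are immediate. Consider Raise, and let $U:=U_k(s)$.

A removed pair $Y$ is dependent with $U$. If $Y\not\le U$, then $s\in Y^-$ by Lemma 3.3. But then $Y\in\mathcal L_k(s)$, so $Y\le U$ after all. Thus $Y<U$, and no tail loses its witness in slot $k$. Condition (C1) is clear.

For (C2), suppose that a witness $Y$ in a later slot does not respect $U$. Then $k<N$, so the old witness $M:=W_k(s)$ exists. By Lemma 3.3, $s\in Y^-$. Also, $Y^+$ meets $U^+\subseteq M^+$. Hence $Y\le M\le U$, a contradiction.

The sets $A_l$ with $l\le k$ do not change. If $k<N$, then slot $k$ was complete, so for $a\in A_k$ the set $W_k(a)^+$ can only shrink. By induction on $l$, no slot $l>k$ becomes due for a present arc. The claims on completeness follow. ∎

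### 3.3 Updating the hypergraph

For $h=(s,B)$, write $h-t:=(s,B\setminus\{t\})$ and $h+t:=(s,B\cup\{t\})$. We discard hyperarcs with no heads or with zero weight. The other two operations act on $h=(s,B)\in H$ and $t\in B$.

**Trim$(h,t)$** applies if $(h,t)$ has no private pair. It moves weight $\alpha$ from $h$ to $h-t$. Here $\alpha\le w(h)$ is largest such that $H$ still covers $p$.

Only non-tight pairs lose coverage, so $\alpha$ is a positive integer. The certificate stays valid and no $A_l$ grows. If $\alpha<w(h)$, then $(h,t)$ has a private pair afterwards.

**Push$(h,t,h')$ at slot $j$**, where $h'=(s',B')$, applies under the following conditions:

- The least private pair $Q$ for $(h,t)$ lies in $\mathcal C_{j-1}$ and does not respect a witness $M\in\mathcal W_j$.
- The hyperarc $h'$ owns $M$ at slot $j$, $s'\in A_j$, and $M=U_j(s')$.

It moves weight $\alpha$ from $h$ to $h-t$, and weight $\alpha$ from $h'$ to $h'+t$. Here $\alpha\le\min\{w(h),w(h')\}$ is largest such that $H$ still covers $p$. We call $h'$ the *destination*. By Lemmas 2.3 and 3.3,
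$$t\in M^+,\qquad s'\in Q^-,\qquad B'\cap Q^+=\emptyset.\tag{3}$$
In particular, $t\notin B'$. The next lemma is the reason for using hyperarcs.

**Lemma 3.5.** *Consider a Push at slot $j$.*

*(a) The weight $\alpha$ is a positive integer, and $Q$ and all witnesses remain tight.*

*(b) The certificate stays valid, complete slots stay complete, and no $A_k$ with $k\ge j$ grows.*

*(c) If $\alpha<\min\{w(h),w(h')\}$, then the least private pair for $(h,t)$ strictly decreases.*

*Proof.* Say that a pair $X$ *loses* if $s\in X^-$ and $B\cap X^+=\{t\}$. Say that it *gains* if $s'\in X^-$, $t\in X^+$ and $B'\cap X^+=\emptyset$. A loss subtracts $\alpha$ from $d_H(X)$, and a gain adds $\alpha$. By (3),
$$\text{every }X\ge Q\text{ with }t\in X^+\text{ both loses and gains.}\tag{4}$$

(a) A tight pair that loses is private, so it also gains by (4). Hence $\alpha$ is a positive integer and $Q$ remains tight.

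Now let $Y$ be a witness that gains. By (3), it is dependent with both $M$ and $Q$. If its slot were at least $j$, then $Y\le M$, so $Y^+$ would meet $B'$. Its slot is therefore less than $j$. Then $Q\le Y$, and $Y$ also loses by (4).

(b) The only arc that can become present is $(s',t)$. For $i<j$, a witness in slot $i$ that contains $t$ in its head set and $s$ or $s'$ in its tail set is dependent with $Q$. It therefore lies above $Q$ and contains both $s$ and $s'$. By induction and Lemma 3.1(c), the same slots $k\le j$ are due for $(s,t)$ and $(s',t)$, and $W_k(s')=W_k(s)$ for the due slots $k<j$. These witnesses exist by (C3). Also $W_j(s')=M$, and $s'$ was already in $A_j$.

Choose an arc $(s',t')$ that was present before the Push and for which slot $j$ is due. We show by induction that every slot $k>j$ due for $(s',t)$ is due for $(s',t')$. It suffices that $b_k\in M^+$, which holds if $b_k=t$. Otherwise, $b_k\in W_i(s')^+$ for some slot $i<k$ due for $(s',t)$.

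- If $i\le j$, then $t\in W_i(s')^+$. So $M\le W_i(s')$, and again $b_k\in M^+$.
- If $i>j$, then slot $i$ is due for $(s',t')$ by induction, and hence so is slot $k$.

Thus $A_k$ does not grow. Together with (a), this proves (b).

(c) Some pair $X$ that loses and does not gain has become tight, and hence private. By (4), $Q\not\le X$. So $Q\wedge X$ is a private pair strictly below $Q$. ∎

### 3.4 Forks and optimality

A *fork* of $(s,B)\in H$ is a set of two heads $\{t,t'\}\subseteq B$ that is contained in $W_k(s)^+$ for some $k$. Take the first such $k$. At most one of $t,t'$ lies in $K_k(s)$, because that set is a singleton or an earlier head set $W_i(s)^+$. The *height* of the fork is $2k-1$ if one of them lies in $K_k(s)$, and $2k$ otherwise. A fork with tail $s$ and height $\eta$ has *type* $(s,\eta)$.

**Lemma 3.6.** *In a Push at slot $j$, the head $t$ forms a fork of height $2j-1$ in $h'+t$. Every fork of $h'+t$ has height $2j-1$ or the height of a fork of $h'$.*

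*Proof.* Let $t_0\in B'\cap M^+$. Such a head exists and lies in $K_j(s')$, since $h'$ owns $M$. If $i<j$ and $t\in W_i(s')^+$, then $Q\le W_i(s')$, so $t_0\notin W_i(s')^+$ by (3). Hence $\{t,t_0\}$ is a fork of height $2j-1$.

Now let $t'\in B'\setminus M^+$. For $i\le j$, a set $W_i(s')^+$ that contains $t$ or $t_0$ lies inside $M^+$, so it misses $t'$. For $i>j$, each of $W_i(s')^+$ and $K_i(s')$ contains $M^+$ or is disjoint from it, by (C2) and Lemma 3.1(b). So if $\{t,t'\}$ is a fork, then $\{t_0,t'\}$ is a fork of $h'$ of the same height. ∎

Let $N^*:=4|S||T|^2$.

**Lemma 3.7.** *Suppose that $N=N^*$, all slots are complete, and $H$ has no fork. Let $x(s,t)$ be the total weight of the hyperarcs $(s,B)$ with $t\in B$. Then $x$ is a minimum cover of $p$, and the distinct witnesses in some $|T|$ consecutive slots form an optimal independent family.*

*Proof.* Splitting hyperarcs into arcs cannot reduce coverage, so $x$ covers $p$. Divide the slots into $4|S||T|$ blocks of $|T|$ consecutive slots. By Lemma 3.2, in some block every witness also occurs in an earlier block. Let $\mathcal I$ be the set of distinct witnesses in that block. If $X,Y\in\mathcal I$ are dependent, then (C2) gives $X\le Y\le X$. So $\mathcal I$ is independent.

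Let $h=(s,B)\in H$. For each $t\in B$, the block contains a slot $k$ with $b_k=t$. By completeness, $W_k(s)$ exists, and $h$ covers it. Different heads give different witnesses, because $h$ has no fork. Therefore
$$\sum_{X\in\mathcal I}p(X)=\sum_{X\in\mathcal I}d_H(X)\ge\sum_{(s,B)\in H}|B|\,w(s,B).$$
The right side is the size of $x$, so both $x$ and $\mathcal I$ are optimal. ∎

## 4 Minimum Cover in Strongly Polynomial Time

We now prove Theorem 1.3. Section 4.1 states the algorithm, and Section 4.2 shows that its steps are valid. Section 4.3 bounds the number of steps and of hyperarcs. Section 4.4 implements the steps with the slack oracle.

### 4.1 The algorithm

The algorithm works in *phases*. A Raise or a Drop ends the current phase at once. The witnesses, and therefore the heights, are fixed within a phase.

The basic subroutine, Batch$(s,t,\eta)$, removes the head $t$ from certain hyperarcs with tail $s$. Let $k:=\lceil\eta/2\rceil$. A hyperarc $(s,B)$ with $t\in B$ is a *source* of the batch if $t$ belongs to one of its forks of height $\eta$, or if $W_k(s)$ does not exist.

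**Algorithm 1: Batch$(s,t,\eta)$.** Take the sources $h$ one at a time. For each, repeat the following iteration while $h\in H$.

1. If $(h,t)$ has no private pair, apply Trim$(h,t)$ and end the iteration. Otherwise, let $Q$ be its least private pair.
2. If $\eta$ is odd and $Q\in\mathcal C_{k-1}$, apply Raise$(k,s)$.
3. Let $j$ be the first slot containing a witness that $Q$ does not respect. Let $M$ be such a witness.
4. If no hyperarc with tail in $A_j$ owns $M$ at slot $j$, stop and report that $(j,M)$ is *blocked*.
5. Choose such a hyperarc $h'=(s',B')$. If possible, choose one that has already been a destination in this batch.
6. If $U_j(s')\ne M$, apply Raise$(j,s')$. Otherwise, apply Push$(h,t,h')$ at slot $j$.

Batches are grouped as follows.

- **Eliminate$(s,\eta)$** runs Batch$(s,t,\eta)$ for each $t\in T$ if $\eta$ is even, and for each $t\in K_{\lceil\eta/2\rceil}(s)$ if $\eta$ is odd.
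- **Clean$(s,\eta)$** repeats the following while some fork with tail $s$ has height at most $\eta$: run Eliminate$(s,\eta')$ for the least such height $\eta'$.
- **Sweep$(\eta)$** repeats the following while some fork has height $\eta$: run Clean$(s,\eta)$ for its tail $s$.

**Algorithm 2: Minimum cover.** Start with all hyperarcs $(s,\{t\})$, each of weight $\max\{1,\max_X p(X)\}$. Let $N:=1$ and $\mathcal W_1:=\emptyset$. Repeat the following steps.

1. While slot $N$ is complete and $N<N^*$, append an empty slot.
2. If slot $N$ is complete and $H$ has no fork, return $x$ and $\mathcal I$ from Lemma 3.7.
3. Run one phase, of one of two kinds.
   - *Extension phase*, if slot $N$ is incomplete. Choose $s\in A_N$ for which $W_N(s)$ does not exist. Run Clean$(s,2N-2)$ and then Eliminate$(s,2N-1)$.
   - *Clearing phase*, otherwise. While $H$ has a fork, run Sweep$(\eta)$ for the largest fork height $\eta$.

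Whenever a batch reports that $(j,M)$ is blocked, discard the remaining tasks of the phase, keeping the current $H$. Replace them with Sweep$(2j-1)$ followed by Drop$(j,M)$. This rule also applies during such a Sweep.

### 4.2 Partial correctness

We show that each operation is used only when it applies. Section 3 then implies that $H$ always covers $p$ and that the witnesses always form a certificate.

When Eliminate$(s,\eta)$ is called, no fork with tail $s$ has height below $\eta$. With $k=\lceil\eta/2\rceil$, this implies:

$(*)$ Every fork with tail $s$ has height at least $2k-1$.

Moreover, $W_k(s)$ exists except in the call Eliminate$(s,2N-1)$ of an extension phase.

**Lemma 4.1.** *If $(*)$ holds when Batch$(s,t,\eta)$ starts, then it holds throughout the batch, and all operations used are applicable. Furthermore:*

*(a) The slot $j$ in Step 3 exists and satisfies $2j-1<\eta$.*

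*(b) A destination has tail $s$ only if $\eta=2k$ and $j=k$. In that case, $h'+t$ has no fork of height $\eta$.*

*(c) A hyperarc that gains weight during the batch is never a source or a destination of the batch.*

*Proof.* We use induction on the iterations. Suppose that the condition of Step 2 holds. Then $t\in K_k(s)$, so $h$ owns $Q$ at slot $k$ by Lemma 3.1(a). If $W_k(s)$ does not exist, then $k=N$. If it exists, it contains two heads of $h$, so $Q\not\le W_k(s)$ and $U_k(s)\ne W_k(s)$. In both cases Raise applies. The conditions for the operations in Steps 1 and 6 are checked by the algorithm itself.

If $\eta$ is odd and Step 3 is reached, then $j<k$. If $\eta$ is even, then $W_k(s)^+$ contains $t$ and another head of $h$. So $Q$ does not respect $W_k(s)$, and $j\le k$. This proves (a).

If the destination has tail $s$, then $s\in M^-$. By Lemma 2.3, $h$ has a fork of height at most $2j$. By $(*)$ and (a), we get $j=k$ and $\eta=2k$. Since $h'$ owns $W_k(s)$ at slot $k$, it has no fork of height $2k$. Lemma 3.6 now gives (b) and shows that $(*)$ is preserved.

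For (c), weight is gained only by hyperarcs $h'+t$ and $h-t$, where $h'$ is a destination and $h$ is a source. The hyperarc $h'+t$ is not a source by (b), and it is not a destination because it contains $t$. The hyperarc $h-t$ is not a source because it lacks $t$. By (b), it could be a destination only if $\eta=2k$ and it owned $W_k(s)$ at slot $k$. But in that case it retains the other head of the fork of $h$, which lies in $W_k(s)^+\setminus K_k(s)$. ∎

By induction, $(*)$ holds at the start of every batch. It remains to justify the Drop operations.

**Lemma 4.2.** *Suppose that $(j,M)$ is blocked and the ensuing Sweep$(2j-1)$ runs to completion. Then Drop$(j,M)$ applies.*

*Proof.* Let $A:=A_j\cap M^-$ at the time of the report. By Lemma 4.1(a), all Pushes of the sweep are at slots below $j$. So $A_j$ does not grow.

Fix $a\in A$ and split $T$ into the three parts
$$K:=K_j(a),\qquad M^+\setminus K,\qquad T\setminus M^+.$$
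A hyperarc with tail $a$ owns $M$ at slot $j$ exactly when it has a head in the first part and none in the second. There is no such owner when the sweep starts. We claim that none is created.

The two heads of a fork with tail $a$ and height at most $2j-2$ lie in the same part, by (C2) and Lemma 3.1(b). There are three ways to create a hyperarc with tail $a$.

- A Push creates $h'+t$. By Lemma 3.6, this hyperarc meets the same parts as $h'$.
- A batch with $\eta\le2j-2$ creates $h-t$. This hyperarc meets the same parts as $h$.
- A batch with $\eta=2j-1$ creates $h-t$. Here $t\in K$, and the other head of the fork remains in $M^+\setminus K$.

This proves the claim.

Suppose that after the sweep some hyperarc with tail $a$ has a head in $K$. By the claim, it also has a head in $M^+\setminus K$. By Lemma 3.1(b), these two heads form a fork of height $2j-1$, which is impossible. So no present arc with tail $a$ has its head in $K$. Lemma 3.1(c) gives $a\notin A_j$. ∎

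### 4.3 Number of steps and hypergraph support size

We first count the phases, then the batches in a phase, and finally the iterations in a batch.

**Lemma 4.3.** *Algorithm 2 starts $O(n^5)$ phases.*

*Proof.* Fix a slot $k$ and consider the potential
$$\Phi_k:=\sum_{M\in\mathcal W_k}\rho(M).$$
It starts at zero and is never negative. By Lemma 3.4, it strictly decreases at every Drop in slot $k$, and at every Raise$(k,s)$ for which $W_k(s)$ exists.

The remaining Raises in slot $k$ occur in extension phases with $N=k$. These phases are consecutive, since complete slots stay complete. All their batches have $\eta\le2k-1$. So by Lemma 4.1(a), their Pushes and Drops are at slots below $k$. During these phases, the union of the tail sets in $\mathcal W_k$ therefore never shrinks, and $A_k$ never grows.

Each of the remaining Raises enlarges this union. So there are at most $|S|$ of them, and each adds at most $n-1$ to $\Phi_k$. In total, slot $k$ sees at most $n|S|$ Raises and Drops.

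Now consider an extension phase that ends without a Raise or Drop. It completes Eliminate$(s,2N-1)$, whose destinations have tails other than $s$ by Lemma 4.1(b). Afterwards, no present arc with tail $s$ has its head in $K_N(s)$. So $s$ has left $A_N$. This happens at most $|S|$ times per slot.

A clearing phase that ends without a Raise or Drop is the last phase. The number of phases is thus at most $N^*(n+1)|S|+1$. ∎

**Lemma 4.4.** *A phase starts $O(n^4)$ batches.*

*Proof.* By Lemmas 3.6 and 4.1, Eliminate$(s,\eta)$ introduces only fork types of height below $\eta$. The only type with tail $s$ that it can introduce is $(s,\eta-1)$, and only when $\eta$ is even.

If Eliminate$(s,\eta)$ is completed, it leaves no fork of type $(s,\eta)$. Indeed, every such fork contains a head $t$ for which a batch is run. That batch removes all forks of this type containing $t$. By Lemma 4.1(b), later batches do not restore any.

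For a fixed $s$, the sets $W_k(s)^+$ form a laminar family on $T$. Fewer than $|T|$ of them have two or more elements. The height of a fork is determined, up to two choices, by the first slot in which one of these sets appears. So tail $s$ has at most $2|T|$ possible heights.

Clean$(s,\eta)$ eliminates heights in increasing order, except that an even height $\eta'$ may be followed once by $\eta'-1$. It thus makes at most $4|T|$ calls to Eliminate, and starts at most $4|T|^2$ batches.

Since Clean$(s,\eta)$ introduces no type of height $\eta$ or more, Sweep$(\eta)$ cleans each tail at most once. The parameters of the successive sweeps in a phase strictly decrease. After a completed sweep in a clearing phase, this holds because the largest height has decreased. After a report of blocking, it holds by Lemma 4.1(a).

So the sweeps of a phase call Clean at most once for each of the at most $2|S||T|$ possible types. An extension phase makes one further call to Clean and one to Eliminate. ∎

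The next lemma uses both the largest feasible weights and the correlated choice in Step 5.

**Lemma 4.5.** *A batch that starts with $m$ hyperarcs has at most $nm+1$ iterations. Throughout the batch, $H$ has at most $m+n^2$ hyperarcs.*

*Proof.* By Lemma 4.1(c), all sources and destinations belong to $H$ at the start, and their weights never increase. So at most $m$ iterations exhaust a source or a destination.

Every other Trim or Push gives the current source its first private pair or strictly lowers its least private pair. By Lemma 3.5(a), this pair never rises or disappears while the source is being processed. So this happens at most $n-1$ times per source. At most one further iteration interrupts the batch.

Each used source $h$ creates at most one hyperarc, namely $h-t$. Each used destination $h'$ creates at most one, namely $h'+t$. The growth of $H$ is therefore at most the number of used sources and destinations that still belong to $H$. At most one of these is a source.

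Charge each surviving destination to the witness $M$ of the iteration in which it was first used. The slot $j$ of that iteration is the first slot containing $M$, so it is determined by $M$. No arc ceases to be present before the last source is exhausted, so $A_j$ does not shrink before then. A destination used for $M$ therefore remains eligible for $M$ as long as it belongs to $H$. During that time, Step 5 does not choose a new destination for $M$.

Thus each witness is charged at most once. By Lemma 3.2, the growth is at most $4|S||T|\le n^2$. ∎

Combining the three lemmas gives the main result of this subsection.

**Corollary 4.6.** *Algorithm 2 terminates after $O(n^9)$ batches. The hypergraph always has $O(n^{11})$ hyperarcs, and the batches have $O(n^{21})$ iterations in total.*

### 4.4 Runtime

**Lemma 4.7.** *An iteration can be implemented with $O(n^2)$ queries to the slack oracle and $\mathrm{poly}(n)$ further steps.*

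*Proof.* The sets $A_k$ and $K_k(s)$, the forks, the owners of a witness, and membership in $\mathcal C_k$ can be read from the stored data. Three tasks need the oracle.

*Least private pair.* Consider an interval all of whose pairs are covered by one hyperarc of $H$. Its tight pairs are those of slack zero, and they are closed under $\wedge$ and $\vee$. One query tests whether there is a tight pair. For each element of $S$ or $T$, one query on a subinterval tests whether some tight pair contains it, or whether some tight pair omits it. So the least and largest tight pairs take $O(n)$ queries. The private pairs for $(h,t)$ are the tight pairs in
$$I:=\big[\,(\{s\},(T\setminus B)\cup\{t\}),\ (S,\{t\})\,\big].$$

*The weight $\alpha$.* For Trim, we need the minimum slack on $I$. For Push, we need the minimum slack among the pairs $X\in I$ with $s'\notin X^-$ or $B'\cap X^+\ne\emptyset$. These pairs form a union of at most $n$ intervals.

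*The pair $U_k(s)$.* This is needed only when some hyperarc with tail $s$ owns a pair at slot $k$. We maintain an upper bound $R$ on $\mathcal L_k(s)$, initially $(S,K_k(s))$. The owner covers every pair in $[(\{s\},T),R]$, so we can find the largest tight pair $X$ in this interval. If $X\in\mathcal C_{k-1}$, then $X=U_k(s)$.

Otherwise, $X$ does not respect some witness $M$ in a slot below $k$. Every $Z\in\mathcal L_k(s)$ respects $M$, and $Z^+\supseteq X^+$ meets $M^+$.

- If $s\in M^-$, then every such $Z$ lies below $M$. We set $R:=X\wedge M$.
- If $s\notin M^-$, then every such $Z$ has $Z^-\cap M^-=\emptyset$. We set $R:=(X^-\setminus M^-,X^+)$.

In both cases $R$ strictly decreases, so there are fewer than $n$ repetitions. ∎

*Proof of Theorem 1.3.* We find $\max_X p(X)$ by querying the intervals $[(\{s\},T),(S,\{t\})]$ with the empty hypergraph. The initial $H$ covers $p$, and a single empty slot is a certificate. By Lemmas 4.1, 4.2 and 3.7, the output is optimal. By Corollary 4.6 and Lemma 4.7, the algorithm makes $O(n^{23})$ queries and $\mathrm{poly}(n)$ further steps.

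Each $\alpha$ is a minimum of weights and oracle answers, and weights change only by adding or subtracting $\alpha$. The total weight of $H$ never increases. Hence the algorithm is fully combinatorial, and its numbers have polynomial bit length. ∎

## 5 Applications

We first derive Corollary 1.4, and then implement the slack oracle for the two augmentation problems.

### 5.1 Prescribed degrees and evaluation oracles

*Proof of Corollary 1.4.* For the first part, let $m_S$ and $m_T$ be the prescribed degrees. We may assume that they have a common sum $\gamma$, since otherwise there is no solution. Obtain $p'$ from $p$ by raising the value of each pair $(\{s\},T)$ to at least $m_S(s)$, and that of each pair $(S,\{t\})$ to at least $m_T(t)$.

Each of these special pairs is comparable with every pair that is dependent with it. Inequality (1) is trivial for comparable pairs. For incomparable dependent pairs, only its right side can increase. So $p'$ is positively crossing supermodular. A query for $p'$ takes one query for $p$ and an inspection of the special pairs.

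The covers of $p'$ are the covers of $p$ whose degrees are at least the prescribed ones. So the desired cover exists exactly when a minimum cover of $p'$ has size $\gamma$, and that cover is then a solution.

For the second part, an interval is a Boolean lattice of pairwise dependent pairs. The slack is submodular on it by (1) and (2). Iwata's algorithm [15] minimizes a submodular function given by an evaluation oracle, and it is fully combinatorial and strongly polynomial. It therefore implements the slack oracle. ∎

### 5.2 $S$–$T$ edge-connectivity augmentation

*Proof of Theorem 1.1.* Let $c^{\mathrm{in}}(Z)$ be the capacity entering $Z\subseteq V$. If $S\setminus Z$ and $T\cap Z$ are non-empty, let $X_Z:=(S\setminus Z,T\cap Z)$. Define
$$p(X):=\max\{r-c^{\mathrm{in}}(Z):X_Z=X\},$$
where the maximum over the empty set is $-\infty$. A new arc enters $Z$ exactly when it covers $X_Z$. By the max-flow min-cut theorem, the feasible augmentations are the covers of $p$.

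If $X_Z$ and $X_{Z'}$ are dependent, then their meet is $X_{Z\cup Z'}$ and their join is $X_{Z\cap Z'}$. So (1) follows from the submodularity of $c^{\mathrm{in}}$.

To answer a query $(H,L,R)$, add a vertex $v_h$ for each $h=(s,B)\in H$. Add an arc $(s,v_h)$ of capacity $w(h)$, and arcs $(v_h,t)$ of infinite capacity for all $t\in B$. When $v_h$ is placed optimally, these arcs contribute $w(h)$ to the capacity entering $Z$ if $h$ covers $X_Z$, and zero otherwise.

The condition $L\le X_Z\le R$ says that $Z$ contains $(S\setminus R^-)\cup R^+$ and avoids $L^-\cup(T\setminus L^+)$. If these two sets intersect, the answer is $+\infty$. Otherwise, it is a minimum cut value minus $r$. The Edmonds–Karp algorithm [6] computes this value and is fully combinatorial and strongly polynomial. Theorem 1.3 and Corollary 1.4 complete the proof. ∎

### 5.3 Capacitated vertex-connectivity augmentation

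*Proof of Theorem 1.2.* Let $S=T=V$. If $X^-\cap X^+=\emptyset$, define
$$p(X):=r-\sum_{u\in X^-,\,v\in X^+}c(u,v)-\sum_{v\notin X^-\cup X^+}g(v).$$
Let $p(X):=-\infty$ otherwise. By the max-flow min-cut theorem with vertex capacities, the feasible augmentations are the covers of $p$.

The operations $\wedge$ and $\vee$ preserve disjointness of the tail and head sets. On such pairs, the first sum is submodular by (2), and the second is modular. So (1) holds.

For the oracle, build a network with vertices $v^-$ and $v^+$ for each $v\in V$. It has the following arcs:

- $(u^-,v^+)$ of capacity $c(u,v)$, for all $u\ne v$;
- $(v^-,v^+)$ of infinite capacity, for all $v$;
- $(v^+,v^-)$ of capacity $g(v)$, for all $v$.

The capacity entering $\{v^-:v\notin X^-\}\cup\{v^+:v\in X^+\}$ equals $r-p(X)$. Attach each hyperarc $(s,B)$ from $s^-$ to $\{t^+:t\in B\}$ as in Section 5.2. An interval fixes some vertices on each side of the cut, so a query is again one minimum cut computation. Theorem 1.3 and Corollary 1.4 apply. ∎

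## 6 Conclusion

Both optima in the Frank–Jordán theorem can be computed in strongly polynomial time using only additions, subtractions and comparisons. For $S$–$T$ edge-connectivity augmentation and capacitated vertex-connectivity augmentation, the only subroutine needed is maximum flow. The main new step is to store unfinished exchanges as hyperarcs. This keeps every witness tight and makes the acceleration method of [2] applicable.

Two questions remain. First, can the algorithm be run with $O(n^2)$ hyperarcs at all times? This would remove much of the degree of our polynomial. Second, can a strongly polynomial algorithm match the run-time of [17] on uncapacitated instances?
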